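\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\tent}{\tau^*_{\mc W}}
\newcommand{\gam}{\tilde\gamma_{\mc W}}

\begin{document}

\title{A short proof of the robustness of stochastic matrices to localized perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Como and Fagnani controls the change in the invariant probability vector of a stochastic matrix when the rows in a set $\mc W$ are replaced by arbitrary ones. It involves the mixing time, the entrance time on $\mc W$, and the exit probability from $\mc W$. This note derives the theorem from a single elementary estimate: in equilibrium, the perturbed Markov chain leaves $\mc W$ at a rate no larger than the inverse of the entrance time. The argument needs no coupling construction, no return-time formula, and no optimization of a time horizon. It also gives a stronger bound, which has no logarithmic factor and in which the mixing time and the inverse exit probability are added instead of multiplied. A three-state example shows that this bound is optimal up to an absolute constant.
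\end{abstract}

\section{Introduction}
Why does the invariant probability vector
$$\pi=\pi P$$
of a rapidly mixing stochastic matrix $P$ barely move when a few rarely visited rows are rewritten? Such changes occur when some webpages alter their links to manipulate PageRank, or when some nodes of an averaging network malfunction.

Let $P$ be irreducible on a finite set $\mc V$. Let $\tilde P$ be a stochastic matrix, possibly reducible, whose rows agree with those of $P$ outside a set $\mc W$, and let $\tilde\pi=\tilde\pi\tilde P$ be any of its invariant probability vectors. Como and Fagnani \cite[Theorem 3]{CF} proved the total variation bound
\begin{equation}\label{eq:CF}
\|\tilde\pi-\pi\|\le\Psi\left(\frac{\tmix}{\gam\cdot\tent}\right),
\end{equation}
whose ingredients are the following:
\begin{itemize}
\item $\Psi(x)=x\ln(e^2/x)$ for $x\le x^*$ and $\Psi(x)=1$ for $x>x^*$, where $x^*=0.31784\ldots$ is the first positive root of $x\ln(e^2/x)=1$;
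\item the mixing time of $P$ is
$$\tmix:=\inf\Big\{t\ge1:\ \max_{u,v\in\mc V}\|P^t_{u,\cdot}-P^t_{v,\cdot}\|\le1/e\Big\};$$
\item the entrance time is $\tent:=\min_{v\notin\mc W}h_v$, where $h$ is the column vector of expected hitting times on $\mc W$ under $P$, so that
\begin{equation}\label{eq:h}
h_v=0\ \ (v\in\mc W),\quad h_v=1+(Ph)_v\ \ (v\notin\mc W);
\end{equation}
\item the exit probability is
\begin{equation}\label{eq:gamma}
\gam:=\sup_{t\ge1}\ \min_{w\in\mc W:\,\tilde\pi_w>0}\ \frac{q_w(t)}{t}\,,
\end{equation}
where $q_w(t)$ is the probability that a Markov chain with transition matrix $\tilde P$, started at $w$, visits $\mc V\setminus\mc W$ within $t$ steps.
\end{itemize}

The proof in \cite{CF} rests on two separate lemmas. The first, modeled on \cite{ACFO}, couples the two chains, invokes the exponential decay of the distance to equilibrium, and tunes the time horizon, which is where the logarithm arises. The second bounds $\tilde\pi(\mc W)$ by combining Kac's return-time formula for $\tilde P$ with a recursive inequality for the law of the exit time.

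Here, one estimate on departures from $\mc W$ (Lemma \ref{lemma:leave}) serves both purposes. It leads directly to
\begin{equation}\label{eq:main}
\|\tilde\pi-\pi\|\le\frac{e}{e-1}\cdot\frac{\tmix-1+1/\gam}{\tent}\,,
\end{equation}
and \eqref{eq:CF} follows at once, with the same function $\Psi$ (Theorem \ref{theo:main}).

The individual tools are not new. From \cite{CF} we keep the observation that the two chains behave alike until they reach $\mc W$. Inequality \eqref{eq:mass} below, which we reprove in one line, is \cite[Lemma 2]{CF}, and the case $t=1$ of our lemma is implicit in the proof given there. Averaging the drift of a test function against an invariant law is a standard device \cite[Ch.~14]{MT}, and is one of the ways to derive Kac's formula. The union bound on boundary crossings of a stationary chain is familiar from the bottleneck bound on mixing times \cite[Sect.~7.2]{LP}. The use of Dobrushin's contraction inequality \cite{Dobrushin} to compare invariant vectors is classical \cite{Seneta,Mitrophanov}; see the survey \cite{RSQ}. Our contribution is the short route through these facts, together with the additive bound \eqref{eq:main}, which we have not seen elsewhere.

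Localized perturbations have been studied from other angles too. For PageRank, sensitivity bounds that weight the modified pages by their rank appear in \cite{NZJ,Chien}. Barbour and Pollett \cite{BP} give conditions under which the equilibrium of a process restarted upon absorption depends little on the restart distribution. The works \cite{FD,HCDJ} treat changes of a few rows in the maximum norm. We are not aware of an earlier alternative proof of \eqref{eq:CF}.

Section \ref{sect:motivation} describes an application in which \eqref{eq:CF} and \eqref{eq:main} differ. Section \ref{sect:results} contains the proof and the example showing optimality. Section \ref{sect:back} returns to the application.

We end with notation. Probability vectors are rows, $\mu(\mc A):=\sum_{v\in\mc A}\mu_v$, and $\|z\|:=\frac12\sum_v|z_v|$. Thus $\|\mu-\nu\|=\max_{\mc A\subseteq\mc V}\{\mu(\mc A)-\nu(\mc A)\}$ for probability vectors $\mu$ and $\nu$. Dobrushin's inequality for a stochastic matrix $Q$ reads
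\begin{equation}\label{eq:dob}
\|(\mu-\nu)Q\|\le\|\mu-\nu\|\max_{u,v}\|Q_{u,\cdot}-Q_{v,\cdot}\|\,.
\end{equation}
Indeed, if $\mu\ne\nu$ and the probability vectors $a,b$ are the normalized positive and negative parts of $\mu-\nu$, then $(\mu-\nu)Q=\|\mu-\nu\|\sum_{u,v}a_ub_v(Q_{u,\cdot}-Q_{v,\cdot})$.

We take $\emptyset\ne\mc W\ne\mc V$, so that $\tent$ is defined. Then $\tilde\pi(\mc W)>0$, since otherwise $\tilde\pi$ would be an invariant probability vector of the irreducible matrix $P$ with a zero entry. Hence the minimum in \eqref{eq:gamma} is over a nonempty set and $\gam\le1$. If $\gam=0$ or $\tmix=\infty$, the ratios in \eqref{eq:CF} and \eqref{eq:main} are read as $+\infty$ and both bounds are trivial, so we leave these cases aside.

\section{A motivating application}\label{sect:motivation}
Suppose that $n$ sensors on a $d$-dimensional toroidal grid, with $d\ge3$ fixed, hold measurements in $[0,1]$. They run the iteration $y(t+1)=Py(t)$, where $P$ is the transition matrix of the lazy simple random walk. Their states converge to the arithmetic mean $\pi y(0)$.

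Now let one sensor $w$ become faulty: it keeps weight $1-\alpha$ on its own state and distributes the remaining weight $\alpha\in(0,1]$ arbitrarily among the others. The consensus value becomes $\tilde\pi y(0)$, and the largest possible error is $\|\tilde\pi-\pi\|$. One would like to know how fast $\alpha$ may decrease with $n$ if this error is to vanish.

\section{Perturbation results}\label{sect:results}
Let $V(0),V(1),\ldots$ be the stationary Markov chain with transition matrix $\tilde P$ and initial law $\tilde\pi$. We say that it \emph{leaves $\mc W$ at step $k$} if $V(k-1)\in\mc W$ and $V(k)\notin\mc W$. Let $L_t$ be the event that it does so at one or more of the steps $1,\ldots,t$, with $L_0=\emptyset$.

\begin{lemma}\label{lemma:leave}
For every integer $t\ge0$,
$$\Prob(L_t)\le t/\tent\,.$$
\end{lemma}
\begin{proof}
For $v\notin\mc W$, the $v$-th rows of $P$ and $\tilde P$ agree, so $(\tilde Ph-h)_v=-1$ by \eqref{eq:h}. For $v\in\mc W$, we have $(\tilde Ph-h)_v\ge\tent\sum_{u\notin\mc W}\tilde P_{vu}$, because $h$ vanishes on $\mc W$ and is at least $\tent$ elsewhere. Averaging against $\tilde\pi=\tilde\pi\tilde P$ gives
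$$0=\tilde\pi(\tilde Ph-h)\ge\tent\,\Prob(L_1)-1\,.$$
By stationarity and the union bound, $\Prob(L_t)\le t\,\Prob(L_1)\le t/\tent$.
\end{proof}

\begin{theorem}\label{theo:main}
Let $P$ be an irreducible stochastic matrix on a finite set $\mc V$, and let $\tilde P$ be a stochastic matrix with the same rows as $P$ outside $\mc W$. If $\pi$ and $\tilde\pi$ are invariant probability vectors of $P$ and $\tilde P$, respectively, then \eqref{eq:main} and \eqref{eq:CF} hold.
\end{theorem}
\begin{proof}
If the chain starts in $\mc W$ and visits $\mc V\setminus\mc W$ within $t$ steps, then $L_t$ occurs. So $\sum_{w\in\mc W}\tilde\pi_wq_w(t)\le t/\tent$ for all $t\ge1$ by Lemma \ref{lemma:leave}, and definition \eqref{eq:gamma} gives
\begin{equation}\label{eq:mass}
\tilde\pi(\mc W)\,\gam\le1/\tent\,.
\end{equation}

Put $m=\tmix$. A path $(v_0,\ldots,v_m)$ with $v_0,\ldots,v_{m-1}\notin\mc W$ has the same probability under $P$ as under $\tilde P$, the initial law being $\tilde\pi$ in both cases. Every other path has $v_{m-1}\in\mc W$ or leaves $\mc W$ at one of its first $m-1$ steps. Hence, for all $\mc A\subseteq\mc V$,
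\begin{align*}
\tilde\pi(\mc A)&=\Prob(V(m)\in\mc A)\\
&\le(\tilde\pi P^m)(\mc A)+\tilde\pi(\mc W)+\Prob(L_{m-1})\,.
\end{align*}
Subtract $\pi(\mc A)=(\pi P^m)(\mc A)$ and maximize over $\mc A$. Bounding the three resulting terms by \eqref{eq:dob}, \eqref{eq:mass}, and Lemma \ref{lemma:leave}, respectively, we obtain
$$\|\tilde\pi-\pi\|\le\frac1e\,\|\tilde\pi-\pi\|+\frac1{\gam\tent}+\frac{m-1}{\tent}\,,$$
which rearranges to \eqref{eq:main}.

Finally, let $x=m/(\gam\tent)$. Since $\gam\le1$ and $e/(e-1)<2$, the right-hand side of \eqref{eq:main} is at most $2x$. If $x\le x^*$, then $2x\le2x+x\ln(1/x)=\Psi(x)$. If $x>x^*$, then $\|\tilde\pi-\pi\|\le1=\Psi(x)$. This proves \eqref{eq:CF}.
\end{proof}

The next example, which plays no part in the proof, shows that no bound in terms of the same three parameters can improve on \eqref{eq:main} by more than a constant factor.

\begin{example}\label{ex:sharp}
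Fix an integer $m\ge1$ and reals $\alpha\in(0,1]$ and $\theta>\max\{2m,1/\alpha\}$. Let $\mc V=\{1,2,3\}$, $\mc W=\{1\}$, and
$$\pi=\Big(\frac m\theta,\ \frac12-\frac m\theta,\ \frac12\Big),\qquad
P=\Big(1-\frac1m\Big)I+\frac1m\mathbf 1\pi\,,$$
where $\mathbf 1$ is the all-one column vector. Obtain $\tilde P$ by replacing the first row of $P$ with $(1-\alpha,\alpha,0)$.

Distinct rows of $P^t$ are at distance $(1-1/m)^t$. Moreover, $P_{21}=P_{31}=1/\theta$, and $q_1(t)=1-(1-\alpha)^t\le\alpha t$ with equality at $t=1$. Therefore
$$\tmix=m\,,\qquad\tent=\theta\,,\qquad\gam=\alpha\,.$$
The invariance equations at states $1$ and $3$ give $\tilde\pi_1=s:=1/(1+\alpha\theta)$ and $\tilde\pi_3=(1-s)/2$. Testing $\pi-\tilde\pi$ on the sets $\{3\}$ and $\{1,3\}$ shows that $\|\tilde\pi-\pi\|$ is at least $s/2$ and at least $m/\theta-s/2$. Averaging these with weights $3/4$ and $1/4$, and using $s\ge1/(2\alpha\theta)$, we get
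$$\|\tilde\pi-\pi\|\ge\frac14\Big(\frac m\theta+s\Big)\ge\frac18\cdot\frac{\tmix+1/\gam}{\tent}\,.$$
\end{example}

\section{Back to the application}\label{sect:back}
For the network of Section \ref{sect:motivation}, take $\mc W=\{w\}$. The parameters are evaluated in \cite[Example 4]{CF}:
$$\gam=\alpha\,,\qquad\tent=2(n-1)\,,\qquad\tmix\le C_d\,n^{2/d}\,,$$
with $C_d$ depending only on $d$. With these values, \eqref{eq:CF} yields a vanishing error when $\alpha n^{1-2/d}\to\infty$. The bound \eqref{eq:main} gives
$$\|\tilde\pi-\pi\|\le\frac{C_d\,n^{2/d}+1/\alpha}{n-1}\,,$$
so the weaker condition $\alpha n\to\infty$ suffices in every dimension $d\ge3$.

\section{Conclusion}
The Como--Fagnani theorem follows from one estimate on how often the stationary perturbed chain leaves $\mc W$, together with one contraction step. The same argument determines, up to a constant factor, the worst-case effect of a perturbation with given mixing time, entrance time, and exit probability. It does not address the problem, raised in \cite{CF}, of bounding the entrance time from below in general sparse networks.

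\end{document}
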